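# Bigraded two-generator regular algebras of dimension five: a classification by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Lu classified the bigraded two-generator Artin–Schelter regular domains of global dimension five and GK-dimension at least four, using Gröbner bases and Maple. We prove their theorem in full, including the regularity of all the algebras, without machine computation.

## 1. The theorem

Let $k$ be algebraically closed of characteristic zero. Let $F=k\langle x,y\rangle$ with $\deg x=(1,0)$ and $\deg y=(0,1)$. We consider bigraded algebras $A=F/I$ with $I\subset F_{\ge2}$. "Regular" means Artin–Schelter regular.

We use three operations.

- *Switching* exchanges $x$ and $y$.
- The *mirror* exchanges $x$ and $y$ and reverses words.
- The *twist* by $p\in k^\times$ multiplies each word in a relation by $p^i$, where $i$ counts the pairs consisting of an $x$ and a later $y$.

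Put $Z=xy+yx$ and $V_\tau=xy^2+\tau yxy+y^2x$.

**Theorem.** *The algebra $A$ is a regular domain of global dimension five and GK-dimension at least four if and only if, up to switching and twisting, it has one of the following sets of relations. All these algebras are strongly noetherian, Auslander regular and Cohen–Macaulay.*

**(A)** $[x^2,y]$; $\ y^2xyx+yxy^2x-xy^2xy-xyxy^2$; $\ xy^4\mp y^4x$.

**(C)** $xz-\omega zx$; $\ z^2y+zyz+yz^2$; $\ zy^3-\omega y^3z$. Here $z=[x,y]$ and $\omega^2+\omega+1=0$.

**(D)** $xz-\rho^3zx$; $\ z^2y-\tau\rho zyz+\rho^2yz^2$; $\ zy^3-(1+\tau)(\rho yzy^2-\rho^2y^2zy)-\rho^3y^3z$. Here $z=[x,y]$, $\rho^5=1$ and $\tau=\rho^2+\rho^{-2}$.

**(F)** $[x^2,y]$; $\ [x,y^3]$; and, with $q\in k$,
$$y^2xyxyx+yxy^2xyx+yxyxy^2x-xy^2xyxy-xyxy^2xy-xyxyxy^2+qx^2[x,y]y^3.$$

**(G)** $x^2Z+Zx^2$; $\ x^2y^2+y^2x^2+Z^2$; $\ y^2Z+Zy^2$; $\ xW+jWx$; $\ Wy+jyW$. Here $W=x^2y^2+j^2y^2x^2$ and $j^4=1$.

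**(H)** $[x^3,y]$; $\ [x,V_\tau]$; $\ [x,y^3]$. Here $\tau\ne0$.

**(I)** $xU+\rho Ux$; $\ Uy-\rho^2yU$; $\ V_\tau y+yV_\tau$. Here $U=x^2y+\tau xyx+\pi yx^2$, and one of the following holds:

- $\rho=\pi=1$;
- $\rho^5=1$, $\tau=\rho^2+\rho^{-2}$, $\pi=1$;
- $\rho^2=-1$, $\tau=0$, $\pi=-\rho$.

**(K)** $x^2Z+Zx^2$; $\ x^2y^2+y^2x^2+qZ^2$; $\ y^2Z+Zy^2$. Here $q\ne1$.

**(L)** $rxU-Ux$; $\ Uy-ryU-\mu z^2$; $\ rVy-yV$. Here $z=xy-ryx$, $U=[x,z]$, $V=[z,y]$, $\mu=(1-r^3)/(r+r^2)$, and $r(r+1)(r^2+1)\neq0$.

This is Theorems A and B of Zhou and Lu [ZL]. The first parameter in each of their families $\mathcal A,\dots,\mathcal P$ is the twist. Expanding the relations, and reducing modulo the cubic one in (C) and (D), gives this dictionary.

| Here | In [ZL] |
|---|---|
| (A) | $\mathcal A(1)$, $\mathcal B(1)$ |
| (C) | $\mathcal C(\omega,\omega^2)$ |
| (D) | $\mathcal D(1)$ if $\rho=1$; otherwise $\mathcal E(-1-\rho^2,\rho^{-1})$ |
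| (F), (G), (H) | $\mathcal F(1,q)$, $\mathcal G(1,j^{-1})$, $\mathcal H(\tau,1/\tau)$ |
| (I), $\rho=1$ | $\mathcal I(\tau,1/\tau)$, or $\mathcal M(1)$ if $\tau=0$ |
| (I), $\rho\ne1$ | $\mathcal J(\tau,\rho^3)$, $\mathcal O(1,-\rho)$ |
| (K) | $\mathcal K(q,1/q)$, or $\mathcal N(1)$ if $q=0$ |
| (L) | $\mathcal L(-1/q,\,q,\,(1-q)/r)$ with $q=\frac{r+1}{r^2+r+2}$, or $\mathcal P(1/r,-r)$ if $r^2+r+2=0$ |

Their constraint on $\mathcal L(p,q,s)$ is the singular cubic $(2q-1)s^2+(q-1)^2(q-s)=0$, which $r=(1-q)/s$ parametrizes.

### Previous work and what is new

Fløystad and Vatne [FV] found the possible total degrees of the relations and constructed the algebra (F) with $q=0$. Wang and Wu [WW] treated three quartic relations under a genericity condition, by $A_\infty$-methods.

The only complete proof I know is that of [ZL]. It searches through the possible leading words of a Gröbner basis. It then solves the overlap equations, in 21 to 27 coefficients, with Maple. Its authors report checking by hand all these systems except the one for three quartic relations. For the regularity of nine of the sixteen families it relies on [WW].

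The list is theirs, and the proof below is new. It has three ingredients.

1. Three numerical identities determine all bidegrees, with no search through leading words.
2. Syzygies become identities between commutative polynomials in three variables, which we solve by factoring. For three quartic relations, duality forces mirror symmetry outside one small case.
3. A dimension count resolves all long overlaps at once.

No result of [ZL] or [WW] is assumed. Normalizing by twists follows [RZ, ZL]. The order of the pole of the Hilbert series is used in [LPWZ, FV], and duality is used, through the Ext-algebra, in [LPWZ, WW]. Proving regularity by Ore extensions and normal elements also follows these papers.

### Quoted results

Call a connected graded algebra *good* if it is a regular, strongly noetherian, Auslander regular, Cohen–Macaulay domain. Its global dimension then equals its GK-dimension.

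**(Q1)** [FV, Theorem 5.6] Let $A$ be a two-generator regular domain of dimension five and GK-dimension at least four. Its relations have degrees $(3,4,7)$, $(3,5,5)$, $(4,4,4)$, $(4,4,4,5)$ or $(4,4,4,5,5)$. The Gorenstein parameter $l$ is respectively $12,11,10,10,10$.

**(Q2)** [RRZ, Lemma 1.2] A regular algebra is skew Calabi–Yau. Thus its minimal bimodule resolution is self-dual, up to a shift and the Nakayama automorphism.

**(Q3)** [LPWZ, Theorems A and C] The four-dimensional algebras $C(p)$ and $D(v,p)$ of that paper are good. These include the algebras on generators $y,z$ defined by the last two relations of (C) or of (D).

**(Q4)** Twisting preserves regularity, being a domain, and goodness [Z1]. Graded Ore extensions of good algebras, formed with an automorphism, are good [LS; Le; ASZ, §4].

**(Q5)** Say that a connected graded algebra has property (E) if it is strongly noetherian and each graded prime quotient other than $k$ has a nonzero homogeneous normal element of positive degree. Property (E) passes to quotients. It lifts from $A/(w)$ to $A$ when $w$ is normal and homogeneous of positive degree [ASZ, §4]. An algebra of finite global dimension with (E) is good [Z2; Le].

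An element is *skew-central* if it commutes with $x$ and $y$ up to nonzero scalars.

In §§2–6, $A$ is a regular domain of global dimension five and GK-dimension at least four. Section 7 proves the converse.

## 2. The bidegrees

We abbreviate a bidegree $(i,j)$ to $ij$, and write $s^{ij}=s_1^is_2^j$. Let $\gamma$ be the bigraded Gorenstein parameter.

**Lemma 1.** *Up to switching, $A$ belongs to a row of the following table. Its Hilbert series is $H_A=\prod(1-s^\delta)^{-1}$, with $\delta$ running through the last column.*

| Type | Relations | $\mathrm{Tor}_3$ | $\gamma$ | $\delta$ |
|---|---|---|---|---|
| (3,4,7) | $f$: 21, $h$: 13, $g$: 34 | 23, 44, 36 | 57 | 10, 01, 11, 12, 23 |
| (3,5,5) | $f$: 21, $g$: 23, $h$: 14 | 33, 24, 26 | 47 | 10, 01, 11, 12, 13 |
| (4,4,4) | $f$: 31, $g$: 22, $h$: 13 | 42, 33, 24 | 55 | 10, 01, 11, 21, 12 |
| (4,4,4,5,5) | the same, and 32, 23 | the same, and 32, 23 | 55 | the same |

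*Proof.* By (Q1) and the symmetry of the resolution,
$$1/H_A(s,s)=(1-s)^2(1-s^2)(1-s^3)(1-s^{l-7}).$$
For positive integers $i,j$ and $0<s<1$ we have $H_A(s^i,s^j)\ge H_A(s^{i+j},s^{i+j})$. Hence the polynomial $1/H_A$ vanishes to order five at $(1,1)$.

Identify $(i,j)$ with the linear form $(i+j)\xi+(i-j)\eta$. Let $\gamma=l\xi+\varepsilon\eta$, and let the relations have degrees $d_i\xi+e_i\eta$. Put $n_i=l-2d_i$ and $c_i=\varepsilon-2e_i$. Substitute $s_1=\exp(\xi+\eta)$ and $s_2=\exp(\xi-\eta)$ in $s^{-\gamma/2}/H_A$. The terms of order $r=1,3$ give
$$\sum(n_i\xi+c_i\eta)^r=(\gamma-2\xi-2\eta)^r+(\gamma-2\xi+2\eta)^r-\gamma^r.$$
In particular,
$$\sum c_i=\varepsilon,\qquad \sum n_i^2c_i=(2(l-2)^2-l^2)\varepsilon,\qquad \sum n_ic_i^2=(l-4)\varepsilon^2+8(l-2).$$

Since $A$ is a domain, $|e_i|\le d_i-2$. If there is a cubic relation, switch so that $e_1=1$.

For $l=12$ the first two equations give $e_3=-9-4e_2$. So $(e_2,e_3)=(-2,-1)$ and $\varepsilon=-2$. For $l=11$ the equations give $\varepsilon=-3$ and $\{e_2,e_3\}=\{-1,-3\}$.

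For $l=10$ the three quartics satisfy $\sum c_i=7\varepsilon$ and $\sum c_i^2=3\varepsilon^2+32$. As $\varepsilon$ is even, Cauchy–Schwarz gives $\varepsilon=0$. So their $e_i$ are $2,0,-2$. The quintics have odd $e_i$ with sum zero, which excludes a single quintic.

Finally, there cannot be two minimal relations linear in $y$. View them as binary forms via $x^iyx^j\mapsto u^it^j$. A power of $x$ kills their greatest common divisor in $A$, so that divisor lies in $I$. Hence two quintics have bidegrees 32 and 23. ∎

A *syzygy* is a linear dependence among products $w\,r\,w'$, with $w,w'$ words and $r$ a defining relation. In a bidegree where $I^2=0$, $\mathrm{Tor}_3$ is the space of syzygies modulo multiples of lower ones. We extract syzygies from the table only in such bidegrees.

## 3. Syzygies as polynomial identities

We use the classical symbolic notation, familiar from Formanek's central polynomials. Taking $x$ as the *variable*, write
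$$x^iyx^j=u^it^j,\qquad x^iyx^jyx^m=u^it^jv^m.$$
On words with two $y$'s, $u$ and $v$ are left and right multiplication by $x$. **The letters $C,L,M,Q$ denote forms in $u,v$ alone.**

If $f$ is linear in $y$, then $fy$ and $yf$ are $f=f(u,t)$ and $f'=f(t,v)$. The consequences of $f$ with two $y$'s form the polynomial ideal $\langle f,f'\rangle$. A relation $g$ with two $y$'s contributes only its $k[u,v]$-multiples.

Twisting gives $f(pu,t)$ and $g(p^2u,pt,v)$. If $f$ is a minimal relation, its extreme coefficients are nonzero, because $A$ is a domain.

Let $f=u^3+au^2t+but^2+t^3$. Put
$$P=bu-av,\qquad R=au^2-bv^2,\qquad T=u^3+a^2u^2v-b^2uv^2-v^3.$$
Bézout's method of elimination produces
$$D_1=f-f'=Pt^2+Rt+u^3-v^3,$$
$$D_2=(t+av)f-(t+bu)f'=R(t^2+uv)+Tt.$$
If $a^3\ne b^3$, then $P$ and $R$ are coprime. If $a^3=b^3$, a twist makes $a=b=1+\tau$, and then
$$D_1=(u-v)g_0,\qquad (u+v)D_1-D_2=(u-v)N\ell_0, \tag{1}$$
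where
$$g_0=at(u+t+v)+u^2+uv+v^2,\qquad N=u^2-\tau uv+v^2,\qquad \ell_0=u+\tau t+v.$$

**Lemma 2.** *The cubics and quartics in $\langle f,f'\rangle$ of degree at most two in $t$ are $\kappa D_1$ and $\kappa D_2+MD_1$, with $\kappa\in k$.*

*If a nonzero such quartic has degree at most one in $t$, then $a^3=b^3$. For $a=b\neq0$ it is proportional to $(u-v)N\ell_0$. For $a=b=0$ it is $(u^3-v^3)(\kappa t+M)$.*

*Proof.* Cancel the coefficients of $t^4$ and $t^3$ in a combination of $f$ and $f'$. The coefficient of $t^2$ in the resulting quartic is $\kappa R+MP$. ∎

## 4. The types with a cubic relation

In this section $y$ is the variable, so $y^ixy^jxy^m=u^it^jv^m$. Write
$$f=x^2y-(\alpha+\beta)xyx+\alpha\beta yx^2=v-(\alpha+\beta)t+\alpha\beta u.$$
The relation $h$ is a binary form of degree $n=3$ or $4$. The syzygy of bidegree $(2,n)$ is
$$Lg+Cf=\lambda h+\lambda'h', \tag{2}$$
with $L=0$ if $n=3$.

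Suppose $L=0$. The coefficients of $t^n,\dots,t^2$ show that $h$ is a binomial. Then the right side is free of $t$, so $\alpha=-\beta$. After twisting, $f=[x^2,y]$ and $h=xy^n\mp y^nx$. For $n=3$ we may take the minus sign.

The algebra $\bar B=F/(f,h)$ then has Gröbner basis $f,h$, with a single overlap, of bidegree $(2,n)$. Consequently
$$H_{\bar B}-H_A=H_AH_{\bar B}\left(s^{\deg g}(1-s_1-s_2^{n-1})+s^\gamma(s_1^{-1}+s_2^{-1}-1)\right).$$
This is the Hilbert series of the ideal $(g)\subset\bar B$. Reading off two coefficients, we find:

$(*)$ If $L=0$, then in $\bar B$ the elements $xg,gx$ are dependent, and so are the $n$ elements $y^igy^{n-1-i}$.

### 4.1. Type (3,4,7)

Each bihomogeneous piece of $\bar B$ embeds in the group algebra of $\langle x,y\mid x^2=y^3=1\rangle$. Let $c(w)$ be the coefficient of $w$ in $g$. By $(*)$ there are $\epsilon,\eta$ with $\epsilon^2=\eta^3=1$ and
$$c(xwx)=\epsilon c(w),\qquad c(w)+\eta c(y^{-1}wy)+\eta^2c(y^{-2}wy^2)=0.$$

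Eleven group elements occur in bidegree 34. These rules kill $yxyxyxy$, $xy^2xy^2x$ and $y^2xy^2$. There remain $xy$, $yx$ and the cycle of six words
$$y^2xyxyx,\quad xyxyxy^2,\quad yxyxy^2x,\quad xyxy^2xy,\quad yxy^2xyx,\quad xy^2xyxy.$$
Their coefficients are respectively $-\eta^2,\epsilon,-\eta,\epsilon,-\eta,\epsilon$ times the next one. They are nonzero, since otherwise the domain $A$ would have a quadratic relation. Thus $-\epsilon\eta=1$, so $\epsilon=-1$ and $\eta=1$. Finally $c(xy)=-c(yx)$. This is (F).

### 4.2. Type (3,5,5) with $\alpha=-\beta$

Put $B=F/(f)$. The relation $f$ alone has no syzygies. So, for any $\alpha,\beta$, the syzygy of bidegree 33 says that $xg$ and $gx$ are proportional in $B$.

If $\alpha=-\beta$, twist so that $x^2$ is central. Then $xg=\epsilon gx$ with $\epsilon=\pm1$, which gives
$$g=t(au^2+\epsilon bv^2)+t^2(bu+\epsilon av)+c(v^3+\epsilon t^3).$$
Here $(a,b)\ne(0,0)$, since $A$ is a domain.

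Write $L=L_0u+L_1v$. The coefficients of $tu^2v$, $tuv^2$ and $t^2uv$ in (2) give
$$L_1a=L_0b=\epsilon L_0a+L_1b=0.$$
So $L=0$.

By $(*)$, a nonzero cubic in $u,v$ kills the coefficients of $t,t^2,t^3$ in $g$ modulo $u^4-v^4$. They therefore vanish at some $(u,v)=(\eta,1)$ with $\eta^4=1$:
$$a\eta^2+\epsilon b=b\eta+\epsilon a=c=0.$$
Hence $\eta^3=1$, so $\eta=1$ and $b=-\epsilon a$. Twisting by $-1$ changes the sign of $\epsilon$. This gives (A).

### 4.3. Type (3,5,5) with $\alpha\neq-\beta$

Now $L\ne0$. With $z=xy-\alpha yx$ we have
$$B=k\langle y,z\rangle[x;\sigma,\delta],\qquad \sigma(y)=\alpha y,\quad\sigma(z)=\beta z,\quad\delta y=z,\quad\delta z=0.$$

**Claim.** *After possibly exchanging $\alpha$ and $\beta$, we have $g\in k\langle y,z\rangle$.*

If $\alpha=\beta$, write $g=\sum_{i\le2} w_ix^i$ with $w_i\in k\langle y,z\rangle$. Proportionality of $xg$ and $gx$ gives $\delta w_i=0$. But $\delta$ is injective on the span of $y^3,y^2z,yzy,zy^2$. So $w_1=w_2=0$.

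If $\alpha\ne\beta$, put $\bar z=xy-\beta yx$, so that $x\bar z=\alpha\bar zx$. The eight words of length three in $z,\bar z$ form a basis of $B_{33}$. They skew-commute with $x$, with factors $\alpha^i\beta^{3-i}$, and each is congruent to $z^3$ modulo $Bx$. Hence, up to exchanging $\alpha$ and $\beta$, there are two possibilities:

- every word in $gx$ contains exactly one $\bar z$;
- $\alpha^3=\beta^3$ and $gx$ is proportional to $z^3-\bar z^3$.

In the first case, substituting $\bar z=z+(\alpha-\beta)yx$ proves the claim.

In the second case, twist so that $f=u+t+v$. Then $x^3$ is central, so $u^3+t^3+v^3$ commutes with $x$ and must be $g$, up to a scalar. Comparing coefficients in (2) gives $\lambda'=-\lambda$ and
$$h=u^4+bu^3t+aut^3+t^4,\qquad a+b=1.$$
Put
$$\begin{aligned}\Delta&=(t+bv)h-(t+au)h'\\&=(bu^3-av^3)(t^2+uv)+(u^4+b^2u^3v-a^2uv^3-v^4)t.\end{aligned}$$
Subtract a multiple of (2) from the syzygy of bidegree 26, so that $t+bv$ divides the coefficient of $h$. Since the left side has degree at most three in $t$, the syzygy becomes
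$$C_1g+C_2f=(\kappa t+M)\Delta\ne0.$$
The left side has no $t^2$ term. This forces $\kappa\ne0$, $M=-\kappa(au+bv)$ and $ab=1$. The left side also vanishes at $(u,t,v)=(1,0,-1)$, which forces $a=b$. These conditions contradict $a+b=1$, and the claim follows.

Twist so that $\alpha=1$. Use the polynomial notation in $k\langle y,z\rangle$, with $z$ in place of $x$. Then $g$ is a linear form $\ell$, and $\delta g=0$ says that $\ell(1,\beta,\beta^2)=0$.

Write $h=H+cy^4x$, with $H$ a binary cubic. Then
$$\delta H=\frac{H(u,v)-H(t,v)}{u-t}+\beta\,\frac{H(u,t)-H(u,v)}{t-v}.$$
Compare powers of $x$ in (2), read in $B$. The constant term gives $\delta H=L\ell$, after scaling. In particular the coefficient $H(1,0)+\beta H(0,1)$ of $t^2$ vanishes. If $c\ne0$, the other terms give
$$(1-\beta)H=c\,\delta(y^4)=c(u^3+u^2t+ut^2+t^3),$$
whence $\beta=-1$. So $c=0$, and
$$A=\big(k\langle y,z\rangle/(H,\ell)\big)[x;\sigma,\delta].$$

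By Lemma 1 the coefficient ring has dimension 6 in bidegree 26. Quartics modulo $\langle H,H'\rangle$ have dimension 9. So $C\ell\in\langle H,H'\rangle$ for some nonzero cubic $C$. By Lemma 2, with the twist undone,
$$H=(t-\rho u)(t^2-\tau\rho ut+\rho^2u^2).$$
The $t^2$ coefficient of $\delta H$ gives $\beta=\rho^3$. With $a=1+\tau$, we obtain
$$\delta H=\big[(\beta+a\rho^2)v-\beta(1+a\rho)u\big]t+\beta(a\rho^2-1)u^2+a(\rho^2-\rho^4)uv+(\beta-a\rho)v^2. \tag{3}$$

- If $a=0$, then $\delta H=\beta(v-u)(u+t+v)$. So $\ell=u+t+v$ and $1+\beta+\beta^2=0$. This is (C).
- If $a=1$, then $\ell$ is free of $t$ by Lemma 2. The coefficient of $tv$ gives $\rho=-1$, so $\beta=-1$, which is excluded.
- Otherwise Lemma 2 gives $\ell=\rho^2u-\tau\rho t+v$. From $\ell(1,\beta,\beta^2)=0$ we get $\tau=\rho^2+\rho^{-2}$. The coefficients of $tv$ and $v^2$ give $\beta+a\rho^2=-\tau\rho(\beta-a\rho)$, which reduces to $\rho^5=1$. This is (D).

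## 5. Type (4,4,4,5,5)

From now on $x$ is the variable. Write
$$g=g_1u^2+g_2ut+g_3uv+g_4t^2+g_5tv+g_6v^2.$$
A tilde marks the corresponding object for the mirror image of $A$. Thus $\tilde f$ is the mirror image of $h$, and $\tilde g$ is $g$ with $g_3$ and $g_4$ exchanged.

Normalize $f$ as in §3. The syzygy of bidegree 32 is $Lg=D_1$. Since $L$ divides $u^3-v^3$, a twist makes $L=u-v$. Then $a=b$ and $g=g_0$. The same holds for $\tilde g$ up to a twist, so
$$(1,a,a,1,a,1)=(1,p\tilde a,p^2,p^2\tilde a,p^3\tilde a,p^4).$$
Hence $p=a=\tilde a=1$, and $f,g,h$ are the first three relations of (G).

Reduce the relation $\phi$ of bidegree 32 modulo $f$ and $g$, so that it has degree at most one in $t$. By Lemma 2 and (1), the syzygy of bidegree 42 is
$$L\phi+Qg=\kappa(u^4-v^4)+M(u-v)g.$$
The $t^2$ terms give $Q=M(u-v)$, and minimality gives $L\ne0$. So $\phi$ is proportional to
$$\phi_j=\frac{u^4-v^4}{u-jv}=xW+jWx$$
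for some $j$ with $j^4=1$, where $W$ is as in (G).

Let $\psi_j=Wy+jyW$ be the mirror image of $\phi_j$. The last relation is $\psi_{j'}$ for some $j'$. Both indices are unique, since any two distinct $\phi_j$ are independent modulo $(f,g)$.

Modulo $(f,g,h)$, the element $Z$ anticommutes with $x^2$ and $y^2$, so it commutes with $W$. Also $x^4$ and $y^4$ are central. These facts give, modulo $(f,g,h)$,
$$x\phi_j=j\phi_jx,\qquad \psi_jy=jy\psi_j,\qquad x\psi_j-j\psi_jx=\phi_jy-jy\phi_j. \tag{4}$$
Thus $\psi_j$ is skew-central in $A$. Commuting it with itself gives $\psi_j^2=j^{-1}\psi_j^2$. If $j\ne1$, then $\psi_j=0$ in $A$, so $j'=j$. The same follows if $j'\ne1$. In all cases $j'=j$, and we have (G).

## 6. Type (4,4,4)

Write $f=u^3+au^2t+c(but^2+t^3)$. Call $A$ *symmetric* if $\tilde f=f$ and $g_3=g_4$.

The syzygy of bidegree 42 gives $Qg\in\langle f,f'\rangle$, with $Q=Q_0u^2+Q_1uv+Q_2v^2\neq0$. There is no syzygy of bidegree 32, and $u,v$ are nonzerodivisors modulo $\langle f,f'\rangle$. So $Q_0Q_2\ne0$.

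Also $\kappa\ne0$ in Lemma 2. Otherwise $Qg=MD_1$, and $M\nmid Q$ because there is no syzygy of bidegree 32. Then the coprime forms $Q$ and $M$ both kill $D_1/Q\in A_{12}$. So does a power of $x$, which is impossible.

We may therefore write
$$Qg=(mu+t+ev)f-c(du+t+nv)f',\qquad e=a+n,\quad d=b+m. \tag{5}$$
Its coefficients of $t^0,t^1,t^2$ are
$$(g_1u^2+g_3uv+g_6v^2)Q=mu^4+eu^3v-c^2d\,uv^3-c^2nv^4, \tag{6}$$
$$(g_2u+g_5v)Q=(1+ma)u^3+ae\,u^2v-c^2bd\,uv^2-c^2(1+nb)v^3, \tag{7}$$
$$g_4Q=(a+mbc)u^2+c(nb-ma)uv-c(na+bc)v^2. \tag{8}$$

**Lemma 3.** *We have $e=\tilde e$, $d=\tilde d$ and $mn=\tilde m\tilde n$. The term $x^2h$ occurs in the syzygy of bidegree 33.*

*Proof.* The three syzygies form the middle differential of the bimodule resolution, a $3\times3$ matrix over $A\otimes A$. The entries $(f,42)$ and $(h,24)$ are
$$m\,x\otimes y-cn\,y\otimes x+1\otimes(xy+e\,yx)-c(d\,xy+yx)\otimes1,$$
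$$\tilde m\,x\otimes y-\tilde c\tilde n\,y\otimes x+(xy+\tilde e\,yx)\otimes1-\tilde c\otimes(\tilde d\,xy+yx).$$
In each of the two free bimodules, the generators have equal total degree and distinct bidegrees. So the self-duality (Q2) is given by diagonal scalar matrices. The Nakayama automorphism is bigraded, so it rescales $x$ and $y$.

Hence the two entries become proportional after we exchange the tensor factors in the first entry and rescale $x,y$ in one factor. This gives the three equalities. In the same way, the term $gx^2$ in bidegree 42 corresponds to $x^2h$ in bidegree 33. ∎

### Step 1. $g_1g_6\ne0$

By switching, it suffices to exclude $g_1=0$. In that case $m=\tilde m=0$, and (6)–(8) give $g_2Q_0=1$, $g_3=eg_2$ and $g_4=ag_2$. The mirror gives $g_4=\tilde eg_2=g_3$. So $n=g_6=0$, and (6) gives $g_3Q_1=0$.

If $a\ne0$, then $Q_1=0$, and (7) gives $g_5=a^2g_2$. Thus $g=g_2(xy+ayx)^2$, which is impossible in a domain.

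If $a=0$, then $g_3=g_4=0$, and (8) and its mirror show that $f$ and $h$ are binomials. So $x^3$, $y^3$ and $(xy)^2$ are skew-central. Invert them. The group $\langle x,y\mid x^3=y^3=(xy)^2=1\rangle$ is finite, so the localization is a finite module over the algebra generated by these three elements and their inverses. This gives $\operatorname{GKdim}A\le3$, a contradiction.

Now normalize $g_1=1$. Equations (6)–(8) give $mn\ne0$ and
$$Q_0=m,\qquad Q_2=-\frac{c^2n}{g_6},\qquad g_2-e=\frac{1-mn}m,\qquad \frac{g_5}{g_6}-d=\frac{1-mn}n, \tag{9}$$
$$mg_4=a+mbc,\qquad cng_4=g_6(na+bc). \tag{10}$$

### Step 2. If $m=\tilde m$ and $g_3=g_4$, then $A$ is symmetric

By Lemma 3, $n,a,b$ also equal their mirrors. If $(a,b)\ne(0,0)$, then (10) gives $c=\tilde c$.

If $a=b=0$, then $g_3=0$, and (6) gives $ng_6=-c^2m$. So $c^2=\tilde c^2$. Reordering $x^3y^3$ with $f$, or with $h$, gives $c^3=\tilde c^3$. Again $c=\tilde c$.

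### Step 3. If $mn\ne1$, then $A$ is symmetric

By (9) and Lemma 3, $m,n,a,b$ equal their mirrors. Equations (6) and (7) contain
$$Q_1+mg_3=e,\qquad g_2Q_1+mg_5=ae.$$
Subtracting their mirrors gives $g_2(g_3-g_4)=0$. The coefficients of $uv^3$ in (6) and $uv^2$ in (7), divided by $c^2$, likewise give $g_5(g_3-g_4)=0$.

If $g_2=g_5=0$, then $a=-1/m$ and $ae=0$. So $e=0$, contrary to (9). Hence $g_3=g_4$, and Step 2 applies.

### Step 4. The nonsymmetric algebras

Suppose $A$ is not symmetric. Then $mn=1$, $g_2=e$ and $g_5=dg_6$. If $g_4\neq0$, then (10) gives $g_6=cn$, and (6) becomes
$$Q_1+mg_3=e,\qquad g_3Q_1=0,\qquad g_3-nQ_1=cd. \tag{11}$$

Suppose $g_3g_4\ne0$. Then $Q_1=0$, and (7) gives $g_3=mg_5=ae=amg_3$. So $a=n$ and $n=e/2$. The mirror gives $\tilde n=n$ and $g_4=e/\tilde m=g_3$, contrary to Step 2. After switching we may therefore assume $g_3=0$.

Next suppose that $g_4=0$ or that $h$ is a binomial. Consider the syzygy of bidegree 33. The coefficient of a word in it comes only from that word's three factors of length four.

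- If $h$ is a binomial, then $g_5=g_6/\tilde n\neq0$, and the word $xy^2xyx$ shows that $xy\cdot g$ does not occur.
- In either case, the word $xy^2x^2y$ then shows that $xgy$ does not occur.
- The words $x^3y^3$ and $x^2yxy^2$ now arise only from $fy^2$ and $x^2h$. Lemma 3 gives $a=\tilde a$, hence $m=\tilde m$ and $b=\tilde b$.

By (10), $g_4=0$ in both cases. This contradicts Step 2.

So $g_4\ne0$ and $h$ is not a binomial. Since $\tilde g$ has no $t^2$ term, Lemma 2 lets us twist so that $\tilde f$ has the form used in (1), and $\tilde g$ divides the corresponding $(u-v)N\ell_0$.

Put $\rho=-n$, $\tau=e$, $\pi=c/\rho$ and $U=x^2y+\tau xyx+\pi yx^2$. By (11), $cd=\rho\tau$. Therefore
$$f=xU+\rho Ux,\qquad g=Uy-\rho^2yU,\qquad \tilde g=(u-\rho^2v)(u+\tau t+\pi v),$$
and $g_4=\pi-\rho^2\ne0$. Comparing $\tilde Q\tilde g$ with $(u-v)N\ell_0$ shows that $h=V_\tau y+yV_\tau$. If $\tau\neq0$, it also shows that $\pi=1$ and $\tau=\rho^2+\rho^{-2}$.

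We now compute modulo $(f,g)$, where $U$ is skew-central.

*Case $\tau\ne0$.* Put $w=[x,V_\tau]=[U,y]=(1-\rho^{-2})Uy$. Then
$$\begin{aligned}x^2h+\tau xhx+hx^2&=UV_\tau+V_\tau U+[xw+wx,y]+\tau(wyx-xyw)\\&=(1-\rho^{-5})\,U\big(xy^2+(1+\rho^2)yxy+\rho^2y^2x\big).\end{aligned} \tag{12}$$
As $A$ is a domain without cubic relations, $\rho^5=1$.

*Case $\tau=0$.* Put $\theta=-\pi/\rho^2$, so $\theta\ne-1$. Move $x^2$ through $h$ using $x^2y=U-\pi yx^2$:
$$\begin{aligned}x^2h+\pi^3hx^2=U\big[&(1-\rho(1+\theta+\theta^2))\,xy^2+(1+\theta)(1-\rho\theta)\,yxy\\&+(1+\theta+\theta^2-\rho\theta^2)\,y^2x\big].\end{aligned} \tag{13}$$
The bracket must vanish. This happens exactly when $\rho\theta=1$ and $\theta^2=-1$, that is, when $\rho^2=-1$ and $\pi=-\rho$.

Both cases belong to (I).

We record an identity for later use. For any $U=u^2+\tau ut+\pi t^2$, $\rho\neq0$ and $f=(u+\rho t)U$,
$$-\rho^{-1}U(u,-\rho v)\,(U-\rho^2U')=(-\rho^{-1}u+t+\tau v)f-\rho(\tau u+\pi t-\pi\rho v)f'. \tag{14}$$

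### Step 5. The symmetric algebras

Twist so that $c=1$. Then (5) reads $Qg=D_2+MD_1$, with $M=mu+nv$.

**Suppose $g_3=g_4=0$.** By Lemma 2 we may assume $a=b$.

- If $a=0$, a twist by a cube root of unity gives $g=(u-v)(u+\lambda t+v)$ with $\lambda\ne0$. Twisting by $-1$ gives (H).
- If $a\ne0$, then $g$ is a quadratic factor of $(u-v)N\ell_0$ with no $uv$ term, and its cofactor is free of $t$. Either $g=(u-v)\ell_0$, which is (I) with $\rho=1$, or $a=1$ and $g=u^2+v^2$, which is (K) with $q=0$.

**Suppose $g_3=g_4\ne0$.** Put $\Phi=u^3-v^3-uvP=f(-v,u)$. The syzygy becomes
$$g_4Q=R+MP,\qquad (g_2u+g_5v)Q=T+MR,\qquad (u^2+g_6v^2)Q=M\Phi.$$
We show that $a^3=b^3$. Assume not, so that $P,R$ are coprime and $D_1$ has no nonconstant factor in $k[u,v]$.

If $Q\mid\Phi$, factor $f=(u+\rho t)U$ with $Q$ proportional to $U(-v,u)=\pi U(u,-\rho v)$. By (14) and Lemma 2,
$$Q(U-\rho^2U'-\kappa g)=M_1D_1$$
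for some scalar $\kappa$ and linear form $M_1$. Since $Q$ is quadratic and prime to $D_1$, both sides vanish. Then $g_3=0$, a contradiction.

If $Q\nmid\Phi$, then $M\mid Q$, so $u^2+g_6v^2$ divides $\Phi$. This gives
$$ab=1,\qquad Q=M(u-bv),\qquad R=a(u^2-b^2v^2),\qquad T=R(bu+av).$$
The first equation of the syzygy makes $M$ proportional to $u-bv$. The second then makes $u-bv$ divide $bu+av$. So $a=-b^2$ and $a^3=b^3=-1$, again a contradiction.

We may thus assume $a=b$, and $a\ne0$ because $g_4\ne0$. By (1), with $L=M+u+v$,
$$Qg=(u-v)(Lg_0-N\ell_0),\qquad g_4Q=a(u-v)L.$$
So $g$ is proportional to $g_0-N\ell_0/L$. It remains to impose $g_3=g_4$.

- If $\tau=0$, then $N\ell_0/L$ must be a nonzero multiple of $u^2+v^2$. This is (K).
- If $\tau\ne0$, then $N/L$ is proportional to $u-rv$, where $r+r^{-1}=\tau$. Hence $g$ is proportional to $(r-1)g_0-\tau(u-rv)\ell_0$. Its $u^2$ coefficient is $-(r+1)/r$, so $r\neq-1$. Dividing by this coefficient and twisting by $-1$ gives (L).

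This proves that the list is complete.

## 7. Every listed algebra is good

### 7.1. The Ore extensions (C), (D), (L)

For (C) and (D), use the notation of §4.3. We have $\delta\ell=0$. By (3), $\delta H$ equals $\omega(v-u)\ell$ for (C), and $(\rho+\rho^{-1})(\rho^{-1}u-v)\ell$ for (D). So $A$ is an Ore extension of an algebra in (Q3), and is good of dimension five.

For (L), regard $y,V,z,U$ as generators. Define $\sigma$ and a $\sigma$-derivation $\delta$ by
$$\sigma(y,V,z,U)=(ry,\ rV,\ z,\ r^{-1}U),\qquad \delta(y,V,z,U)=(z,\ \mu z^2,\ U,\ 0).$$
Note that $r^{-1}-\mu=r(r+\mu)$. The following six relations are $\sigma$-eigenvectors.

| Relation | Image under $\delta$ |
|---|---|
| $zy-yz-V$ | $Uy-ryU-\mu z^2$ |
| $Uy-ryU-\mu z^2$ | $(r+\mu)(rUz-zU)$ |
| $rVy-yV$ | $r(r+\mu)(Vz-rzV)$, using row 1 |
| $rUz-zU$ | $0$ |
| $rzV-Vz$ | $r[U,V]-\mu(1-r)z^3$ |
| $r[U,V]-\mu(1-r)z^3$ | $0$, using row 4 |

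The last three relations define an iterated Ore extension $k[z][V][U]$. The last three rows show that $x$ can be adjoined to it as an Ore variable. By mirror symmetry, so can $y$, and this gives the algebra defined by all six relations. The whole table then lets us adjoin $x$.

Since $r+\mu=(1+r^2)/(r+r^2)\ne0$, the table also shows that all the relations follow from (L). So (L) is good of dimension five.

### 7.2. The other algebras have finite global dimension

**Syzygies.** Each remaining algebra has syzygies in the bidegrees of Lemma 1.

- For (A) and (F), expand $[x^2,y^n]$ in terms of $f$ and in terms of $h$. Also $xg+gx$ and $\sum y^igy^{n-1-i}$ lie in $(f,h)$, by §§4.1–4.2.
- For (G), use $[x,g]=[f,y]$, its mirror, and (4).
- For (H), use $(u^2+uv+v^2)g=(u+\tau t+v)(f+f')$, its mirror, and $\sum y^ify^{2-i}=\sum x^ihx^{2-i}$.
- For (K), use $(u^2-v^2)g=(q-1)D_2+(u+v)D_1$, its mirror, and $[f,y^2]+[g,Z]+[h,x^2]=0$.
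- For (I), use (14), the second identity of (1) for $\tilde f$, and (12) or (13). When $\rho=1$, the first line of (12) vanishes for every $\tau$.

In the last three cases the syzygies of bidegrees 42 and 24 have the form (5), with $m,n,\tilde m,\tilde n\ne0$ and $\tilde d=d\ne b$. The one of bidegree 33 contains $hx^2$.

**Upper bound.** Use the degree-lexicographic order with $y>x$. The ideal $I$ contains elements with the following leading words. A star denotes an arbitrary power.

| Algebras | Leading words | Words avoiding them |
|---|---|---|
| (A) | $yx^2,\ y^2xyx,\ y^4x,\ y^3xy^2x$ | $x^*(yx)^*(y^2x)^*(y^3x)^*y^*$ |
| (F) | $yx^2,\ y^3x,\ y^2xyxyx,\ y^2xy^2xyx$ | $x^*(yx)^*(y^2xyx)^*(y^2x)^*y^*$ |
| (G), (H), (I), (K) | $yx^3,\ y^2x^2,\ y^3x,\ yxyx^2,\ y^2xyx$ | $x^*(yx^2)^*(yx)^*(y^2x)^*y^*$ |

For (A) and (F), the last leading word comes from reducing $y^{n-2}g$ by $h$. For (G), use $\phi_j-j^3gx$ and its mirror. For the others, use $gx/g_6-yf/c$, in which $yxyx^2$ has coefficient $1/n$, and its mirror.

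The words in the last column span $A$. Their generating function is the series of Lemma 1.

**Lower bound.** The generators, relations and syzygies give a complex of free right modules
$$P_3\xrightarrow{\partial}P_2\to P_1\to A\to k\to0,$$
exact at $P_1$ and $A$. The map $\partial$ retains the terms of a syzygy that begin with a relation.

We claim that $\partial$ is injective in bidegrees at most $\gamma-(1,1)$. Take a homogeneous kernel element, and let $w_{ij}$ be its coefficient on the syzygy of bidegree $ij$. We suppress nonzero scalars.

- *(A), (F).* The $g$-component is $xw+y^{n-1}w'$, where $w,w'$ belong to the two syzygies involving $g$. It has bidegree at most $(1,n-1)$, where there are no relations. So $w=w'=0$. The $h$-component is then $xw_{2n}$, in a bidegree where $A$ agrees with $\bar B$. So $w_{2n}=0$.
- *(H), (I), (K).* The $h$-component is $x^2w_{33}+(\tilde d\,xy+yx)w_{24}$, of bidegree at most 31. It cannot be a nonzero multiple of $f$, since $\tilde d\ne b$. So $w_{33}=w_{24}=0$. The $g$-component $x^2w_{42}$ then gives $w_{42}=0$.
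- *(G).* The $\phi$-component is $xw_{42}+yw_{33}$, of total degree at most three, so both coefficients vanish. The $\psi$-, $f$- and $h$-components are then $yw_{24}$, $yw_{32}$ and $xw_{23}$. They have total degree at most four, and no relation of that degree is a left multiple of $x$ or $y$. So these coefficients vanish too.

For $0\ne\delta\le\gamma-(1,1)$ it follows that
$$\dim A_\delta\ge\dim(P_1)_\delta-\dim(P_2)_\delta+\dim(P_3)_\delta.$$
In this range the coefficients of the series in Lemma 1 satisfy the same recursion with equality. By induction, the spanning words are independent in these bidegrees.

Every overlap of the listed leading words has bidegree at most $\gamma-(1,1)$. The longest ones in the three rows are $y^3xy^2xyx$, $y^2xy^2xyxyx$ and $y^2xyxyx^2$. So all overlaps resolve, and the spanning words form a basis [Be]. Thus $\operatorname{GKdim}A=5$.

In each overlap the first word is lexicographically greater than the second. So Anick's chains have bounded length, and $A$ has finite global dimension [An].

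### 7.3. Property (E)

By (Q5), it remains to prove (E). We repeatedly factor out normal elements. They need not be nonzerodivisors.

**(I) and (A).** Let
$$\Lambda_\tau=F/(x^2y+\tau xyx+yx^2,\ V_\tau y+yV_\tau).$$
In this algebra $[x,V_\tau]=0$. If $\alpha+\alpha^{-1}=\tau$, then $V_\tau,\ xy+\alpha yx,\ x,\ y$ is a normal sequence. So $\Lambda_\tau$ has (E).

In (I), factor out $U$. If $\pi\ne1$, also factor out $x^2$. In (A), factor out $x^2$, $y^4$, and then $S=V_0y+yV_0$, which at that stage satisfies $[S,y]=0$ and $[S,x]=g$. In each case we reach a quotient of some $\Lambda_\tau$.

**(F).** We verify the normal sequence given in [ZL, §4]. Modulo $x^2$ and $y^3$,
$$Z^3=xyxyxy+xyxy^2x+xy^2xyx+yxyxyx,$$
$$V_1^2=xy^2xy^2+yxyxy^2+yxy^2xy+y^2xyxy+y^2xy^2x.$$
Both are central, because $[x,Z]=[y,V_1]=0$ and $[y,Z^3]=[V_1^2,x]=g$. Let $\theta^2-\theta+1=0$ and
$$w=y^2xyx+xy^2xy+\theta(yxy^2x+xyxy^2).$$
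Then $xw=wx$ and $yw+\theta wy=\theta V_1^2$. The leading words of $x^2,y^3,Z^3,V_1^2,w$ bound all five exponents in the basis. So the final quotient is finite-dimensional.

**(K) and (G).** In (K), $[x,g]-[f,y]=(q-1)[x,Z^2]$. With its mirror, this shows that $Z^2$ is central. In (G), $W$ is skew-central. Factor out this element and the central elements $x^4,y^4$. With $X=x^2$ and $Y=y^2$, we get
$$X^2=Y^2=XZ+ZX=YZ+ZY=Z^2+XY+YX=0,\qquad XY=\epsilon YX,$$
where $\epsilon=\pm1$.

Put $S=[X,y]=[x,Z]$. Taking commutators of these relations with $x$ and $y$ gives
$$SX=-XS,\qquad SY=\epsilon YS,\qquad SZ+ZS=-(1+\epsilon)X[x,Y].$$
So $S$ commutes with $xS+Sx=2XZ$ and with $yS+Sy=(1-\epsilon)XY$. Hence $S^2$ is central, and so is its mirror image.

After factoring these out, the ideal has leading words $x^4$, $(yx^2)^2$, $(yx)^2$, $(y^2x)^2$ and $y^4$. The quotient is finite-dimensional.

**(H).** The element $\Omega=x^2y^2-\tau yxyx=y^2x^2-\tau xyxy$ is central. Modulo $\Omega$, the words $xwy$ and $ywx$ are proportional for every word $w$ of length two. So letters in positions congruent modulo three can be permuted, up to nonzero scalars. In particular, the words of length three skew-commute pairwise. The algebra $A/(\Omega)$ is finite on both sides over the subalgebra they generate, so it is strongly noetherian.

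Suppose a graded prime quotient $\bar A$ has no nonzero homogeneous normal element of positive degree. Then $\Omega=x^3=y^3=0$ in $\bar A$. A word is therefore zero if some letter occurs in all three classes of positions.

In a nonzero word containing $x^2y^2$, the classes must be, in cyclic order: mixed, all $x$, all $y$. For $y^2x^2$ the order is the opposite one. So $x^2y^2\bar Ay^2x^2=0$. By primeness and switching, we may assume $y^2x^2=xyxy=0$.

For each cube root $\lambda$ of $\tau$, the element $w=x^2y+\lambda xyx+\lambda^2yx^2$ now satisfies $xw=\lambda wx$ and $wy=\lambda^2yw$. So these three elements vanish, and so do their mirror images. All words of length three then vanish, and $\bar A=k$. This proves (E).

Every listed algebra is therefore good of dimension five, and the theorem is proved. ∎
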